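\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\A}{\mathbb A}
\newcommand{\SL}{{\rm SL}}
\newcommand{\GL}{{\rm GL}}
\newcommand{\Nm}{{\rm Nm}}
\newcommand{\Per}{\mathcal P}
\newcommand{\tpi}{\tilde{\pi}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Factorization of the ${\rm SL}(2)$ period integral]
{A short proof of the factorization theorem for the ${\rm SL}(2)$ period integral}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For a quadratic extension $E/F$ of number fields, Anandavardhanan and Prasad
determined on which members of a distinguished cuspidal $L$-packet of
$\SL_2(\A_E)$ the integral over $\SL_2(F)\backslash \SL_2(\A_F)$ is nonzero,
and when it is a product of local linear forms. We give short proofs of both
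results. The case analysis in the original proof of non-factorization is
replaced by the computation of one determinant. The argument also gives the
least number of factorizable forms whose sum is the period integral.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix a quadratic extension $E/F$ of number fields, with nontrivial automorphism
$\sigma$, norm $\Nm$, and associated quadratic character $\eps$ of
$\A_F^*/F^*$. The {\it period integral} of a cusp form $\phi$ on $\SL_2(\A_E)$
or $\GL_2(\A_E)$ is
$$\Per(\phi)=\int_{\SL_2(F)\backslash \SL_2(\A_F)}\phi(h)\,dh.$$
If $\phi$ is a cusp form on $\GL_2(\A_E)$ invariant under $\A_F^*$, and $\chi$
is a character of $\A_F^*/F^*$ with $\chi^2=1$, we also put
$$\Per_\chi(\phi)=\int_{\A_F^*\GL_2(F)\backslash \GL_2(\A_F)}
\phi(g)\chi(\det g)\,dg.$$
All invariant measures have total mass one. A cuspidal representation of
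$\SL_2(\A_E)$ is {\it distinguished} if $\Per$ is nonzero on it. One of
$\GL_2(\A_E)$ is {\it $\chi$-distinguished} if $\Per_\chi$ is nonzero on it,
and {\it distinguished} if this holds for $\chi=1$.

The periods $\Per_\chi$ are well understood through the work of Harder,
Langlands and Rapoport \cite{HLR} and of Flicker \cite{F88,F91}. They are
detected by poles of Asai $L$-functions, and they are products of local forms
because local invariant forms are unique. For $\SL_2$ local uniqueness fails
\cite{AP03}. This alone does not prevent a period from factorizing, as
Jacquet's work on unitary periods shows \cite{J}.

Anandavardhanan and Prasad settled the matter in \cite{AP06}. Let $\pi$ belong
to the $L$-packet defined by a distinguished cuspidal representation $\tpi$ of
$\GL_2(\A_E)$. Their Theorem 4.2 says that $\pi$ is distinguished exactly when
it is generic for a nontrivial character of $\A_E/(E+\A_F)$. Their main theorem
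on factorization (in \S 6, announced as Theorem 6.8) says that the period on
such a $\pi$ is factorizable in exactly two cases: $\tpi$ is non-monomial, or
$\tpi$ comes from three quadratic extensions of $E$, just one of them Galois
over $F$. Anandavardhanan and Matringe \cite{AM} extended the first theorem to
$\SL_n$ by an induction which starts from \cite{AP06}. We know of no later proof
of the second.

The long part of the original argument is the proof of non-factorization. It
writes $\tpi$ as induced from a character of a biquadratic field, separates two
cases according to the Galois behaviour of that character, and studies auxiliary
extensions of degree eight. It then appeals to a local multiplicity computation
from \cite{AP03}. We use none of these steps. Instead, factorization is
obstructed by places where $\tpi$ stays irreducible under $\SL_2$. If suitable
places of this kind were lacking, the Asai representation would have a
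self-twist, and the determinant of a two-dimensional summand rules this out.
This is Lemma \ref{key}, which treats both non-factorizable cases at once. It
uses Weil's form of the Chebotarev theorem where \cite{AP06} uses the classical
form.

The work closest to Lemma \ref{key} is the description of the fibres of the
Asai lift by Krishnamurthy \cite{K} and by Anandavardhanan and Prasad
\cite{AP13}, who apply it to a local-global principle. That description also
controls self-twists of the Asai lift, but we do not need it.

Several other ideas are taken from \cite{AP06}. These are the use of cuspidality
on $\SL_2(\A_F)$ and of the action of $F^*$ in Theorem \ref{criterion}, the
content of Proposition \ref{count}, and the use of a self-twist in the
factorizable monomial case. All are proved here in shorter form, and no result
of \cite{AP03,AP06,AP13} is assumed.

Section 2 lists the standard results that we quote. The two theorems of
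\cite{AP06} are Theorems \ref{criterion} and \ref{main} below. The latter
includes a count of factorizable summands which is stated, with the details
omitted, at the end of \cite[\S 6]{AP06}. We do not revisit the examples in
\S 5 and \S 8 of that paper.

\section{Some standard facts about $\GL_2$ and $\SL_2$}

From now on $\tpi$ is a distinguished cuspidal representation of $\GL_2(\A_E)$,
acting by right translation on its space of smooth cusp forms. Its central
character is trivial on $\A_F^*$, hence unitary, so these forms are bounded.
We write $\tpi=\otimes\tpi_v$ over the places $v$ of $F$, with
$E_v=E\otimes_F F_v$, and we put
$$a(y)=\begin{pmatrix}y&0\\0&1\end{pmatrix},\qquad
n(x)=\begin{pmatrix}1&x\\0&1\end{pmatrix}.$$
A linear form $\ell$ on a restricted tensor product is {\it factorizable} if
$\ell(\otimes\phi_v)=\prod\ell_v(\phi_v)$ for linear forms $\ell_v$, almost all
of which take the value $1$ on the chosen spherical vector.

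\subsection{Restriction to $\SL_2$}\label{res}
Each $\tpi_v$ is a finite direct sum of inequivalent irreducible representations
of $\SL_2(E_v)$. An unramified $\tpi_v$ stays irreducible unless the Satake
parameter at a place above $v$ has trace zero \cite{LL,GK}. Accordingly $\tpi$
is a direct sum of inequivalent irreducible $\SL_2(\A_E)$-stable subspaces
$\pi=\otimes\pi_v$. We call these its {\it constituents}. They are permuted by
$\GL_2(\A_E)$.

For a nontrivial character $\psi$ of $\A_E/E$, the form
$$W_\psi(\phi)=\int_{\A_E/E}\phi(n(x))\psi(-x)\,dx$$
is nonzero, and up to a scalar it is the only $\psi$-Whittaker functional on
$\tpi$. Hence exactly one constituent $\pi_\psi$ has a $\psi$-Whittaker model,
and $W_\psi$ vanishes on all the others. For $t\in E^*$ and
$\psi_t(x)=\psi(tx)$ we have $W_\psi\circ a(t)=W_{\psi_t}$, so
\begin{equation}\label{permute}
a(t)\pi_{\psi_t}=\pi_\psi.
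\end{equation}

Restriction of functions to $\SL_2(\A_E)$ is nonzero, hence injective, on
$\pi_\psi$. The images are the automorphic representations of $\SL_2(\A_E)$
contained in $\tpi$, since a nonzero cusp form has a nonzero Fourier
coefficient. (They have no other cuspidal realization, by \cite{R}.) We may
therefore work with constituents throughout.

\subsection{Periods for $\GL_2$}\label{gl}
Let $\Pi$ be a cuspidal representation of $\GL_2(\A_E)$ with central character
trivial on $\A_F^*$. The following results are in \cite{HLR,F88,F91}, with
\cite{FZ,AG} covering the archimedean places.
\begin{enumerate}
\item[(i)] $\Pi$ is distinguished if and only if its partial Asai $L$-function
has a pole at $s=1$.
\item[(ii)] $\Pi^\sigma\cong\Pi^\vee$ if and only if $\Pi$ is distinguished or
$\eps$-distinguished. It is never both.
\item[(iii)] Each $\Per_\chi$ is factorizable on $\Pi$, and hence on each
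constituent.
\end{enumerate}
In particular $\tpi^\sigma\cong\tpi^\vee$.

\subsection{Self-twists}\label{twists}
Let $\Sigma$ be the group of characters $\lambda$ of $\A_E^*/E^*$ with
$\tpi\otimes\lambda\cong\tpi$. They satisfy $\lambda^2=1$. By multiplicity one
for $\GL_2$, the map $\phi\mapsto\lambda\phi:=(\lambda\circ\det)\phi$ is a
bijection of $\tpi$ onto itself.

The nontrivial elements of $\Sigma$ correspond to the quadratic extensions of
$E$ from which $\tpi$ comes by automorphic induction \cite{LL}. If there are
any, $\tpi$ is called {\it monomial}, and it corresponds to an irreducible
unitary two-dimensional representation $\rho$ of the Weil group $W_E$. By
Schur's lemma, $\Sigma$ is then the set of characters in $\rho\otimes\rho^\vee$,
and each occurs once. Thus $|\Sigma|$ is always $1$, $2$ or $4$.

Since $\tpi^\sigma\cong\tpi^\vee$, the automorphism $\sigma$ acts on $\Sigma$.
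The extension attached to $\lambda$ is Galois over $F$ exactly when $\lambda$
lies in the fixed subgroup $\Sigma^\sigma$. Either $\Sigma^\sigma=\Sigma$, or
$|\Sigma|=4$ and $|\Sigma^\sigma|=2$.

\subsection{Representations of the Weil group}\label{weil}
For a finite-dimensional unitary representation $B$ of $W_F$, the order of the
pole of its partial $L$-function at $s=1$ is the multiplicity of the trivial
representation in $B$. (Brauer induction reduces this to Hecke's theorem for
characters; see \cite{W}.) Applying this to $B\otimes B'$ for all irreducible
unitary $B'$ shows that $B$ is determined by its Frobenius traces at almost all
places.

\section{The Whittaker criterion for global distinguishedness}

The form $\Per$ on $\tpi$ is invariant under $a(F^*)$, because conjugation by
$a(F^*)$ preserves the measure on $\SL_2(F)\backslash\SL_2(\A_F)$. It is also
invariant under $a(y^2)\in\A_F^*\SL_2(\A_F)$ for $y\in\A_F^*$. So
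$y\mapsto\Per(a(y)\phi)$ is a continuous function on the compact group
$C=\A_F^*/F^*\A_F^{*2}$. Its Fourier coefficients are the periods for $\GL_2$:
\begin{equation}\label{fourier}
\Per_\chi(\phi)=\int_C\Per(a(y)\phi)\chi(y)\,dy.
\end{equation}
Indeed, $f\mapsto\int_C\int f(h\,a(y))\,dh\,dy$ defines a probability measure on
$\A_F^*\GL_2(F)\backslash\GL_2(\A_F)$. It is invariant under $\SL_2(\A_F)$ and
$a(\A_F^*)$, so it is $dg$.

Let $X$ be the set of characters $\chi$ of $C$ with $\Per_\chi\neq0$ on $\tpi$.
By hypothesis $1\in X$. Let $\Psi$ be the set of nontrivial characters of
$\A_E/(E+\A_F)$. This quotient is isomorphic to $\A_F/F$, and $F^*$ acts
transitively on $\Psi$ by scaling.

\begin{theorem}\label{criterion}
The period $\Per$ is nonzero on a constituent $\pi$ of $\tpi$ if and only if
$\pi$ has a $\psi$-Whittaker model for some $\psi\in\Psi$. In that case
$\Per_\chi$ is nonzero on $\pi$ for every $\chi\in X$.
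\end{theorem}

\begin{proof}
Suppose that $\pi\neq\pi_\psi$ for all $\psi\in\Psi$. For $\phi\in\pi$ and
$h\in\SL_2(\A_F)$, the Fourier expansion of the cusp form $h\phi$ along
$\A_E/E$ gives
$$\int_{\A_F/F}\phi(n(x)h)\,dx=\sum_{\psi\in\Psi}W_\psi(h\phi)=0.$$
So the restriction of $\phi$ lies in the cuspidal subspace of
$L^2(\SL_2(F)\backslash\SL_2(\A_F))$, which is closed and invariant. The
orthogonal projection of the function $1$ onto this subspace is invariant, hence
constant, and it is cuspidal, hence zero. Therefore
$\Per(\phi)=\langle\phi,1\rangle=0$.

Now take any $\chi\in X$, and a constituent $\pi'$ on which $\Per_\chi\ne0$. By
\eqref{fourier}, $\Per$ is nonzero on $a(y)\pi'$ for some $y\in\A_F^*$. So is
$\Per_\chi$, since $\Per_\chi\circ a(y)=\chi(y)\Per_\chi$. By the first
paragraph, $a(y)\pi'$ is one of the $\pi_\psi$ with $\psi\in\Psi$. The group
$a(F^*)$ fixes both forms, and by \eqref{permute} it permutes these constituents
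transitively. Hence both forms are nonzero on all of them.
\end{proof}

\section{Factorization}

We first write $\Per$ as a finite sum of factorizable forms.

\begin{prop}\label{count}
For $\lambda\in\Sigma$, the restriction of $\lambda$ to $\A_F^*$ lies in $X$.
Moreover $|X|=|\Sigma^\sigma|$, and
\begin{equation}\label{sum}
\Per=\sum_{\chi\in X}\Per_\chi.
\end{equation}
\end{prop}

\begin{proof}
If $\chi$ is the restriction of $\lambda$, then
$\Per_\chi(\phi)=\Per_1(\lambda\phi)$. This gives the first claim.

Next, extend a character $\chi$ of $C$ to $\A_E^*/E^*$, and apply
\S\ref{gl}(ii) to the corresponding twist of $\tpi$. We find that $X$ contains
exactly one of $\chi$ and $\chi\eps$ if $\chi\circ\Nm\in\Sigma$, and neither
otherwise. Thus $\eps\notin X$, and $\chi\mapsto\chi\circ\Nm$ injects $X$ into
$\Sigma^\sigma$. By class field theory, any $\lambda\in\Sigma^\sigma$ is
$\chi\circ\Nm$ for a character $\chi$ of $\A_F^*/F^*$, so for surjectivity we
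need only check that $\chi^2=1$. Now $\chi^2\in\{1,\eps\}$ because
$\lambda^2=1$, and $\chi^2=\lambda|_{\A_F^*}\in X$. Hence $\chi^2=1$.

Since $X$ is finite, Fourier inversion in \eqref{fourier} at $y=1$ gives
\eqref{sum}.
\end{proof}

Call a finite place $v$ of $F$ {\it good} if $\tpi_v$ is irreducible under
$\SL_2(E_v)$. At a good place, $a(F_v^*)$ preserves every constituent. The next
lemma provides enough good places to tell the terms of \eqref{sum} apart.

\begin{lemma}\label{key}
Suppose that $\tpi$ is monomial and $\Sigma^\sigma=\Sigma$. For every nontrivial
character $\eta$ of $C$, there are infinitely many good places $v$ with
$\eta_v\neq1$.
\end{lemma}

\begin{proof}
Let $r$ be the Asai representation, that is, the tensor induction of $\rho$ to
$W_F$. It is unitary of dimension four, and
$$r|_{W_E}\cong\rho\otimes\rho^\sigma\cong\rho\otimes\rho^\vee.$$
Its $L$-function is the Asai $L$-function of $\tpi$. So $r$ contains the trivial
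representation, by \S\ref{gl}(i) and \S\ref{weil}.

Let $v$ be a finite place at which $E/F$ and $\tpi$ are unramified, and let
$(\alpha,\beta)$ be the Satake parameter at a place above $v$. If $v$ splits,
the parameter at the other place is $(\alpha^{-1},\beta^{-1})$. If $v$ is inert,
Frobenius acts on $r$ by $x\otimes y\mapsto{\rm diag}(\alpha,\beta)y\otimes x$,
and $\alpha\beta=1$ because the central character is trivial on $F_v^*$. The
eigenvalues of Frobenius on $r$ are therefore
$$1,\ 1,\ \alpha/\beta,\ \beta/\alpha\quad(v\text{ split}),\qquad\qquad
1,\ -1,\ \alpha,\ \alpha^{-1}\quad(v\text{ inert}).$$
By \S\ref{weil}, it follows that $r$ is self-dual and $\det r=\eps$. Also, if
$v$ is not good then $\alpha+\beta=0$, and the trace is zero in both cases.

Suppose that the lemma fails for $\eta$. At almost every place, either
$\eta_v=1$ or the trace is zero, so $r\otimes\eta\cong r$. As $r$ contains $1$,
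it also contains $\eta$. Thus $r=1\oplus\eta\oplus\tau$, where $\tau$ is
two-dimensional and
$$\tau\otimes\eta\cong\tau,\qquad \tau^\vee\cong\tau,\qquad\det\tau=\eta\eps.$$
Every two-dimensional representation satisfies
$\tau\cong\tau^\vee\otimes\det\tau$. Hence
$$\tau\cong\tau\otimes\eta\eps\cong\tau\otimes\eps.$$
So $\tau$, whether irreducible or not, is induced from a character $\lambda$ of
$W_E$. Then $\lambda\oplus\lambda^\sigma$ is contained in
$\rho\otimes\rho^\vee$. By \S\ref{twists}, $\lambda$ and $\lambda^\sigma$ are
distinct elements of $\Sigma$. This contradicts $\Sigma^\sigma=\Sigma$.
\end{proof}

We can now prove the factorization theorem. The zero form is trivially
factorizable, so the question concerns only distinguished $\pi$. By
\S\ref{twists}, the cases listed below are exhaustive.

\begin{theorem}\label{main}
Let $\tpi$ be a distinguished cuspidal representation of $\GL_2(\A_E)$, and let
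$\pi$ be a distinguished automorphic representation of $\SL_2(\A_E)$ contained
in it. Let $d$ be the least number of factorizable linear forms on $\pi$ whose
sum is $\Per$.
\begin{enumerate}
\item[(a)] If $\tpi$ is non-monomial, then $d=1$.
\item[(b)] If $\tpi$ comes from three quadratic extensions of $E$, exactly one
of them Galois over $F$, then $d=1$.
\item[(c)] If $\tpi$ comes from a unique quadratic extension of $E$, then $d=2$.
If it comes from three, all Galois over $F$, then $d=4$.
\end{enumerate}
Thus $\Per$ is factorizable on $\pi$ in cases {\rm (a)} and {\rm (b)}, and is
not factorizable in case {\rm (c)}.
\end{theorem}

\begin{proof}
By Proposition \ref{count} and \S\ref{gl}(iii), we have
$1\le d\le|X|=|\Sigma^\sigma|$. This proves (a).

In case (b), choose $\lambda\in\Sigma$ with $\lambda^\sigma\neq\lambda$, and let
$\chi$ be its restriction to $\A_F^*$. Then
$\chi\circ\Nm=\lambda\lambda^\sigma\neq1$, so $X=\{1,\chi\}$. The map
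$\phi\mapsto\lambda\phi$ commutes with $\SL_2(\A_E)$, and the constituents are
inequivalent, so it preserves $\pi$. It does not change the restriction of
$\phi$ to $\SL_2(\A_E)$, so it is the identity on $\pi$. Hence
$\Per_\chi=\Per_1$ on $\pi$, and $\Per=2\Per_1$ is factorizable there.

In case (c), $\Sigma^\sigma=\Sigma$, and we must show that $d\geq|X|$. Apply
Lemma \ref{key} to the ratios of distinct elements of $X$. It yields a finite
set $S$ of places, containing the archimedean ones, such that any two distinct
elements of $X$ differ at a good place in $S$ and also at a good place outside
$S$. Write
$$\pi=\pi_S\otimes\pi^S,\qquad \Per_\chi|_\pi=\ell_\chi\otimes\ell'_\chi
\quad(\chi\in X).$$
The forms $\ell_\chi$ and $\ell'_\chi$ are nonzero by Theorem \ref{criterion}.
For good $v\in S$, the group $a(F_v^*)$ acts on $\pi_S$, and
$\ell_\chi\circ a(y)=\chi_v(y)\ell_\chi$ for $y\in F_v^*$. So the $\ell_\chi$
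are simultaneous eigenvectors with distinct eigencharacters, and are linearly
independent. The good places outside $S$ show the same for the $\ell'_\chi$.
Therefore
$$\Per|_\pi=\sum_{\chi\in X}\ell_\chi\otimes\ell'_\chi$$
has rank $|X|$ as a bilinear form on $\pi_S\times\pi^S$. A factorizable form has
rank at most one, so $d\ge|X|$.
\end{proof}

\begin{remark}
The periods are continuous on smooth vectors. Their non-vanishing and the rank
just computed are therefore unchanged on the dense subspace of vectors which are
finite under a maximal compact subgroup. So both theorems also hold when
automorphic forms are required to be finite in this sense.
\end{remark}

\end{document}
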